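\documentclass[12pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Distinct distances between points and lines:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-40pt}
\begin{abstract}
We give a short elementary proof of the theorem of Sharir, Smorodinsky, Valculescu, and de Zeeuw that $m$ points and $n$ lines in $\R^2$, with $m^{1/2}\le n\le m^2$, determine $\Omega(m^{1/5}n^{3/5})$ distinct point-line distances, and that this many occur from a single point.
The original proof dualizes to an arrangement of hyperbolas and applies the crossing lemma for multigraphs.
We replace these steps by ranking the lines according to their distance from one well-chosen point.
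The one incidence bound that we need is proved by a similar count, so the only result used without proof is the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

The study of distinct distances goes back to Erd\H{o}s \cite{Er46}, who asked in 1946 how few distances $n$ points in the plane can determine.
Sz\'ekely \cite{S} obtained the lower bound $\Omega(n^{4/5})$ by means of crossing numbers, and Guth and Katz \cite{GK} later reached the almost optimal $\Omega(n/\log n)$.
Sharir, Smorodinsky, Valculescu, and de Zeeuw \cite{SSVZ} raised the analogous question for the perpendicular distances from a set of points to a set of lines.

\paragraph{Distinct point-line distances.}
Let $D(m,n)$ be the smallest number of such distances that $m$ points and $n$ lines in $\R^2$ can have.
The main theorem of \cite{SSVZ} is the following.

\begin{theorem}\label{thm:main}
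Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $\R^2$, with $m^{1/2}\le n\le m^3$.
Then some point of $P$ has $\Omega(m^{1/5}n^{3/5})$ distinct distances to the lines of $L$. In particular,
\[D(m,n)=\Omega\left(m^{1/5}n^{3/5}\right).\]
\end{theorem}

It is stated there for $m^{1/2}\le n\le m^2$. The wider range is incidental, and our purpose is to simplify the proof.

The only earlier proof that we know is the one in \cite{SSVZ}, which follows the plan of Sz\'ekely \cite{S}.
It surrounds the points by circles tangent to the lines, dualizes the circles to hyperbolas, and draws a multigraph along their branches.
Edges of low multiplicity are bounded by the crossing lemma for multigraphs.
Edges of high multiplicity are taken back to the primal plane and charged to angle bisectors, to which the Szemer\'edi--Trotter theorem \cite{ST83} is applied.

\paragraph{A reference point in place of the crossing lemma.}
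Our proof has no dual plane and no graph drawing.
We list the lines by direction, and for a point $p$ and a line $\ell$ we look for the next line $\ell'$ at the same signed distance from $p$.
By symmetry, there is a point $q\in P$ such that, for at least half of the pairs $(p,\ell)$, this repetition comes no later for $p$ than for $q$.
For those pairs, $\ell$ can be recovered from $\ell'$ and the signed distance from $q$ to $\ell$.
That distance is usually close in rank to the one from $q$ to $\ell'$, so few pairs $(\ell,\ell')$ occur.
This observation does all the work that the crossing lemma does in \cite{SSVZ}.

Two ingredients are borrowed.
The use of consecutive equidistant lines, and the charging of bisectors that contain many points, come from \cite{S,SSVZ}.
The observation that consecutive terms of a monotone sequence are mostly close in rank was used by Solymosi \cite{So05}, and it underlies the proximity method of Solymosi and Zahl \cite[Section 2]{SZ}.

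\paragraph{Incidences.}
We use the Szemer\'edi--Trotter theorem once.
It has proofs by cell decompositions \cite{CEGSW}, crossing numbers \cite{S}, polynomial partitioning \cite{KMS}, and polynomial interpolation \cite{L}.
So that none of these tools enters through a citation, we prove the form that we need by a direct count.
The vertical segments in that count are reminiscent of the vertical decompositions in \cite{CEGSW}.

\paragraph{Outline.}
Section \ref{sec:prelims} contains the incidence bound and two facts about signed distances.
Theorem \ref{thm:main} is proved in Section \ref{sec:pointline}.

\section{Preliminaries}\label{sec:prelims}

\subsection{An incidence bound}

Given a point set $P$ and a real number $s\ge2$, call a line \emph{rich} if it contains at least $s$ points of $P$.
The following is a standard form of the Szemer\'edi--Trotter theorem, and a reader who is content to quote it can skip the proof.

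\begin{lemma}[Szemer\'edi--Trotter]\label{lem:rich}
The number $I$ of incidences between a set $P$ of $m$ points in $\R^2$ and its rich lines is $O(m^2/s^2+m)$.
\end{lemma}
\begin{proof}
Assume that $I>0$, and rotate so that the points have distinct $x$-coordinates.
There are at most $I/s\le I/2$ rich lines, so they contain at least $I/2$ \emph{edges}, by which we mean closed segments between consecutive points of $P$.
The \emph{weight} of an edge is the number of rich lines, other than its own, that meet it.
A line meets at most two edges of any other line, so the total weight is at most $2I^2/s^2$.
Hence at least $I/4$ edges have weight at most $w=8I/s^2$; call these \emph{light}.

A \emph{wedge} is a pair of light edges $ac$, $bc$ with the same right endpoint $c$, where $a$ is to the left of $b$.
Let $\lambda$ be the line of $ac$, and let $b'$ be the point of $\lambda$ vertically above or below $b$.
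Since $b'$ is interior to $ac$, the pair $(b,\lambda)$ determines the wedge.
Any line that meets the side $bb'$ of the triangle $bb'c$ meets another side, and so meets $ac$ or $bc$.
Thus at most $2w$ rich lines meet $bb'$ (the line of each edge is counted in the weight of the other).

For a fixed $b$, all the lines $\lambda$ that arise above $b$ meet the longest of the corresponding segments $bb'$, so there are at most $2w$ of them. The same holds below $b$.
This gives at most $4wm$ wedges.
If $d(c)$ is the number of light edges with right endpoint $c$, then by the Cauchy--Schwarz inequality
\[
\frac{(I/4)^2}{m}\le\sum_{c\in P}d(c)^2
=2\sum_{c\in P}\binom{d(c)}{2}+\sum_{c\in P}d(c)
\le 8wm+I=\frac{64mI}{s^2}+I.
\]
Therefore $I\le 1024m^2/s^2+16m$.
\end{proof}

\subsection{Geometric facts}\label{subsec:facts}

Put $u(\theta)=(\cos\theta,\sin\theta)$.
Number the lines of $L$ so that the $i$th line has the equation $f_i(x)=0$, where
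\[f_i(x)=x\cdot u(\theta_i)-c_i,\qquad 0\le\theta_1\le\dots\le\theta_n<\pi.\]
The distance from a point $p$ to the $i$th line is $|f_i(p)|$, and we call $f_i(p)$ the \emph{signed distance}.
Grouping the indices $i$ by the value of $f_i(p)$ partitions $\{1,\dots,n\}$ into classes.
We list each class in increasing order and call it a \emph{$p$-chain}.

\begin{lemma}\label{lem:chain}
Fix a point $p$ and a $p$-chain.\\
$(a)$ For any point $q$, the sequence of values $f_i(q)$ along the chain first weakly increases and then weakly decreases, or vice versa.\\
$(b)$ The bisectors $B_{ij}=\{x\in\R^2\mid f_i(x)=f_j(x)\}$, for consecutive members $i<j$ of the chain, are distinct lines through $p$.
\end{lemma}
\begin{proof}
We have $f_i(q)=f_i(p)+(q-p)\cdot u(\theta_i)$.
The first term is constant along the chain, and the sinusoid $(q-p)\cdot u(\theta)$ changes direction at most once on $[0,\pi)$. This gives $(a)$.

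For $(b)$, note that $\theta_i<\theta_j$, since otherwise $f_i(p)=f_j(p)$ would force the $i$th and $j$th lines to coincide.
So $B_{ij}$ is the line through $p$ orthogonal to $u(\theta_i)-u(\theta_j)$.
It makes the angle $(\theta_i+\theta_j)/2\in[0,\pi)$ with the $x$-axis, and this angle strictly increases along the chain.
\end{proof}

\section{Distinct distances between points and lines}\label{sec:pointline}

We recall the statement before giving the proof.

\begingroup
\def\thetheorem{\ref{thm:main}}
\begin{theorem}
Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $\R^2$, with $m^{1/2}\le n\le m^3$.
Then some point of $P$ has $\Omega(m^{1/5}n^{3/5})$ distinct distances to the lines of $L$.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup
\begin{proof}
Let $t$ be the largest number of distinct signed distances from one point of $P$.
That point has at least $t/2$ distinct distances, so it suffices to bound $t$.
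The points of $P$ have at most $mt$ chains altogether.
We may assume that $m\ge64$, as otherwise $m$ and $n$ are bounded. Set
\[h=\left\lceil \frac{16t^2}{n}\right\rceil,\qquad s=\frac{m}{16h}.\]
If $s<2$, then $16t^2/n>m/32-1\ge m/64$, so $t>(mn)^{1/2}/32$, which is enough because $n\le m^3$.
So assume that $s\ge2$.

Let $N_p(i)$ be the successor of $i$ in its $p$-chain, or $\infty$ if there is none.
For all $p,q\in P$ and all $i$, we have $N_p(i)\le N_q(i)$ or $N_q(i)\le N_p(i)$.
By averaging, we can fix $q\in P$ so that at least $mn/2$ pairs $(p,i)$ satisfy
\begin{equation}\label{eq:sooner}
N_p(i)\le N_q(i).
\end{equation}
Let $r(i)\in\{1,\dots,t\}$ be the rank of $f_i(q)$ among the distinct signed distances from $q$, in increasing order.
Writing $j=N_p(i)$, we divide the pairs $(p,i)$ that satisfy \eqref{eq:sooner} into four types, with $j$ finite in the last three.

\begin{enumerate}
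\item \emph{$j=\infty$.}
Each chain gives at most one such pair, so there are at most $mt$.

\item \emph{$|r(i)-r(j)|\ge h$.}
By Lemma \ref{lem:chain}$(a)$, the jumps $|r(i)-r(j)|$ along one chain add up to at most $2t$.
So there are at most $mt\cdot 2t/h\le mn/8$ such pairs.

\item \emph{$|r(i)-r(j)|<h$, and $B_{ij}$ is not rich.}
There are $n$ choices for $j$, and then fewer than $2h$ for $r(i)$.
These choices determine $i$: since $i<j\le N_q(i)$ by \eqref{eq:sooner}, it is the last index before $j$ with the chosen rank.
Finally, there are fewer than $s$ choices for $p\in B_{ij}$.
So there are at most $2hns=mn/8$ such pairs.

\item \emph{$|r(i)-r(j)|<h$, and $B_{ij}$ is rich.}
Charge $(p,i)$ to the incidence between $p$ and $B_{ij}$.
By Lemma \ref{lem:chain}$(b)$, an incidence at $p$ is charged at most once by each $p$-chain, and thus at most $t$ times.
By Lemma \ref{lem:rich}, there are $O(t(m^2/s^2+m))=O(th^2+mt)$ such pairs.
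\end{enumerate}

The second and third types account for at most $mn/4$ pairs, so the other two give
\[\frac{mn}{4}=O\left(th^2+mt\right)=O\left(\frac{t^5}{n^2}+mt\right).\]
Hence $t=\Omega(m^{1/5}n^{3/5})$ or $t=\Omega(n)$.
Since $m\le n^2$, the second bound implies the first.
\end{proof}

We remark that the count uses nothing about the functions $f_i$ beyond Lemma \ref{lem:chain}, and that in this generality it is sharp.
The lemma also holds for the $n=ak^3$ functions $vx+v^2y-c$, with integers $1\le v\le k$ and $1\le c\le ak^2$, ordered by $v$.
Indeed, the sinusoid becomes a quadratic in $v$, and the bisectors have the form $x+(v+v')y=\text{const}$.
On the $m=a^2k$ points of $\{1,\dots,ak\}\times\{1,\dots,a\}$, these functions take fewer than $3ak^2=3m^{1/5}n^{3/5}$ values.
An improvement of Theorem \ref{thm:main} would therefore have to distinguish the circle of unit normals from a parabola.

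\end{document}
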